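\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{The Moran process on an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that a mutant of fixed fitness $s>1$ takes over a connected graph, under the Birth-Death and Death-Birth versions of the Moran process. If mutants never interfered with each other, this probability would be given by a system of $n$ quadratic equations. We bound the error of this approximation on every graph, with no assumption of regularity, expansion or randomness.

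For Birth-Death, the approximation is asymptotically correct at almost every vertex once $\sum_{u\in N(v)}d(v)/d(u)$ is typically much larger than the logarithm of the average degree. This threshold is sharp, and there is a similar result for Death-Birth. If the maximum and minimum degrees satisfy $\Delta\le\delta^2$, then for both processes the relative error is $O(\Delta/\delta^2)$ from every initial set.

As an application we prove the universality conjectured by Adlam and Nowak for quasi-random graphs of growing average degree, whatever their limiting degree distribution. These include preferential attachment graphs.
\end{abstract}

\section{Introduction}
Suppose that each of $n$ individuals is either a mutant, of fitness $s$, or a non-mutant, of fitness $1$. In the model of Moran \cite{Moran}, a parent is repeatedly selected according to fitness and its offspring replaces a uniformly random individual. The descendants of a single mutant then take over with probability
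\begin{equation}\label{moran}
\frac{1-s^{-1}}{1-s^{-n}},
\end{equation}
which tends to $1-1/s$ when $s>1$.

Lieberman, Hauert and Nowak \cite{LHN} placed the individuals at the vertices of a graph $G$. In this paper $G$ is simple, undirected and connected, with vertex set $[n]$, $n\ge2$. A step of the \emph{Birth-Death} process selects a vertex according to fitness and copies its type to a uniformly random neighbor. A step of the \emph{Death-Birth} process selects a uniformly random vertex, which copies the type of a neighbor selected according to fitness. The \emph{fixation probability} $\phi(X)$ is the probability that the set of mutants, started at $X$, reaches $[n]$ rather than $\es$. We write $\phi_v=\phi(\{v\})$. A central problem of the subject is to find $\phi$ in terms of $G$.

Exact answers are rare. For Birth-Death, \eqref{moran} holds on all regular graphs by the isothermal theorem \cite{LHN}, and product martingales solve stars and other biregular bipartite graphs \cite{HV2,MGP}. On a general graph one can compute $\phi$ to first order at $s=1$ \cite{MA}. For fixed $s>1$ one can estimate it by simulation in polynomial time. This was shown for Birth-Death by D\'iaz et al.\ \cite{DGMRSS}, with improvements by Goldberg, Lapinskas and Richerby \cite{GLR}, and for Death-Birth by Durocher et al.\ \cite{DKPT}. Simulation does not, however, say how $\phi$ depends on the graph.

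For random graphs, rigorous asymptotics have relied on most degrees being nearly equal. Adlam and Nowak \cite{AN} showed that \eqref{moran} is asymptotically correct for dense Erd\H{o}s--R\'enyi models. They conjectured that it is \emph{universal}, in that for many random graph models the fixation probability from a random vertex approaches \eqref{moran} uniformly in $s$. They noted that nothing had been proved for scale-free networks, where their simulations (of a directed model) contrasted with the amplification reported in \cite{LHN}. Frieze and Pegden \cite{FP} treated both processes on $G_{n,p}$ down to the connectivity threshold. There a typical vertex has $\phi_v\sim1-1/s$, and they described the exceptional vertices by recurrences.

There is a natural guess for the general answer. Let $d(v)$ be the degree of $v$, let $N(v)$ be its neighborhood, and let $T_v=\sum_{u\in N(v)}1/d(u)$ be its \emph{temperature}. If mutants never interfered with each other, they would form a multitype branching process. Its survival probabilities $x_v$ satisfy
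\begin{align}
T_v\,\frac{x_v}{1-x_v}&=\frac{s}{d(v)}\sum_{u\in N(v)}x_u&&\text{for Birth-Death},\label{BD}\\
\frac{x_v}{1-x_v}&=s\sum_{u\in N(v)}\frac{x_u}{d(u)}&&\text{for Death-Birth}.\label{DB}
\end{align}
Each system has a unique solution in $(0,1)^n$, see Lemma \ref{eqs}. Equations of this type were proposed by Houchmandzadeh and Vallade \cite{HV1} as an approximation for populations made up of large communities. Rigorous mean-field approximations for particle systems on general graphs are available on bounded time intervals \cite{HK}. These do not determine $\phi$, because the fate of a mutant may be decided very late, at a bottleneck or at a few vertices of low degree.

In this paper we bound the difference between $\phi$ and $x$ on every graph. Let $\delta,\bar d,\Delta$ be the minimum, average and maximum degree, and define the \emph{effective degree} of $v$ to be
\[
D_v=d(v)T_v=\sum_{u\in N(v)}\frac{d(v)}{d(u)}.
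\]
It is of order $d(v)$ if the neighbors of $v$ have degree of order $d(v)$. Throughout, $s>1$ is fixed, $C$ denotes a constant depending only on $s$, and $z_+=\max\{z,0\}$.

\begin{theorem}\label{th1}
Consider the Birth-Death process on any connected graph, and let $x$ solve \eqref{BD}.
\begin{enumerate}[(a)]
\item For $0<\eta\le1/2$,
\[
\frac1n\sum_vD_v\big(|\phi_v-x_v|-\eta\big)_+^3\le C\brac{\log\frac{\bar d}{\delta}+\log^2\frac1\eta}.
\]
In particular, if $D_v\gg\log(2\bar d/\delta)$ for all but $o(n)$ vertices, then $\frac1n\sum_v|\phi_v-x_v|\to0$.
\item $\sum_v|\phi_v-x_v|\le C\log(2\Delta)\sum_vD_v^{-1/2}$.
\item If $\Delta\le\delta^2$, then for every $X\subseteq[n]$,
\begin{equation}\label{product}
\Big|\phi(X)-\Big(1-\prod_{v\in X}(1-x_v)\Big)\Big|\le \frac{C\Delta}{\delta^2}\,\phi(X).
\end{equation}
\item Part (a) is sharp. There are graphs with $\bar d/\delta\to\infty$ in which all but $o(n)$ vertices have $D_v=\Theta(\log(\bar d/\delta))$, $\phi_v=o(1)$ and $x_v\ge1-1/s-o(1)$.
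\end{enumerate}
\end{theorem}

For the second process, let $\delta_v$ be the smallest degree of a neighbor of $v$.

\begin{theorem}\label{th2}
Consider the Death-Birth process on any connected graph, and let $x$ solve \eqref{DB}.
\begin{enumerate}[(a)]
\item For $0<\eta\le1/2$,
\[
\sum_v\frac{\big(|\phi_v-x_v|-\eta\big)_+^3}{d(v)}\le C\brac{\log\frac\Delta\delta+\frac1\eta}\sum_v\frac{1+T_v}{\delta_v\,d(v)}.
\]
In particular, if $\delta\gg\log(2\Delta/\delta)$ and $v$ is chosen with probability proportional to $1/d(v)$, then $\phi_v-x_v\to0$ in probability. If also $\bar d\sum_v1/d(v)=O(n)$, then the same holds for uniform $v$.
\item If $\Delta\le\delta^2$, then \eqref{product} holds for every $X\subseteq[n]$.
\item The condition on $\delta$ in (a) is sharp. There are graphs with $\delta=\Theta(\log(\Delta/\delta))\to\infty$ in which all but $o(n)$ vertices have degree $\delta$, $\phi_v=o(1)$ and $x_v\ge1-1/s-o(1)$.
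\end{enumerate}
\end{theorem}

For example, \eqref{product} determines $\phi(X)$ asymptotically for both processes, every $X$, and every graph with $\delta\gg n^{1/2}$.

We next turn to random graphs. Let $e(S,S')$ be the number of adjacent ordered pairs in $S\times S'$. In the spirit of Chung and Graham \cite{CG}, call a sequence of graphs \emph{quasi-random} if there are $d_0=d_0(n)\to\infty$ and positive weights $t_1,\dots,t_n$, depending on $n$, such that
\begin{enumerate}[(Q1)]
\item $\frac1n\sum_vt_v\to1$, and the weight of a uniformly random vertex converges in distribution to a random variable $t_\infty>0$;
\item $e(S,S')=\frac{d_0}{n}\sum_{u\in S}t_u\sum_{v\in S'}t_v+o(d_0n)$, uniformly over $S,S'\subseteq[n]$.
\end{enumerate}
Thus $t_\infty$ is the limiting law of $d(v)/\bar d$, and it may have a heavy tail. By Lemma \ref{random}, the definition is satisfied with high probability (w.h.p.) by the giant component of $G_{n,p}$ when $np\to\infty$, by Chung--Lu graphs, and by the preferential attachment graph \cite{BA} with $m$ edges per new vertex, where $1\ll m\ll n$.

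\begin{theorem}\label{th3}
Consider the Birth-Death process on a quasi-random sequence of connected graphs.
\begin{enumerate}[(a)]
\item Define $B>0$ by $\E\frac{B}{B+t_\infty}=1-\frac1s$. Then $\displaystyle\frac1n\sum_v\Big|\phi_v-\frac{B}{B+t_v}\Big|\to0$.
\item The difference between $\frac1n\sum_v\phi_v$ and \eqref{moran} tends to $0$, uniformly over all $s>0$.
\end{enumerate}
\end{theorem}

So in these graphs the degree of the initial vertex matters a great deal, but the average fixation probability is that of a well-mixed population. Any amplification by a preferential attachment graph disappears as $m$ grows.

\begin{Remark}
The vector $x$ is the limit of a monotone iteration, and it also solves a convex program, see Section \ref{seceq}. The estimates are not informative for graphs of bounded degree. Also, the averaged estimates allow a few exceptional vertices, such as those studied in \cite{FP}.
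\end{Remark}

\begin{Remark}
The product $\prod_{v\in X}(1-x_v)$ is not a martingale in general. The main idea is that shifting the sum in \eqref{BD} down or up by a logarithmic \emph{additive} term pays for all interference between mutants, at all times. The shifted systems therefore bound $\phi_v$ from both sides at every vertex. A variational argument then shows that the shifts have little effect on the solution.
\end{Remark}

\section{Notation}
For a vector $y$ and a set $S$ we write $y(S)=\sum_{v\in S}y_v$ and $\bar S=[n]\sm S$. We let
\[
w_v=\frac1{d(v)},\qquad\theta=\frac{s-1}{2s},\qquad\beta=\frac\theta8,\qquad\e=\frac{\Delta}{\delta^2}.
\]
Given $0<\eta\le 1/2$, we put $\rho=\theta^2\eta^2/32$.

We run both processes in continuous time, which does not affect $\phi$. When the set of mutants is $X$, the vertex $v$ changes type at rate $c_v=c_v(X)$. For Birth-Death,
\[
c_v=s\,w(N(v)\cap X)\quad(v\notin X),\qquad c_v=T_v-w(N(v)\cap X)\quad(v\in X).
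\]
For Death-Birth let $f_v=|N(v)\cap X|/d(v)$ and $\gamma(f)=sf/(1+(s-1)f)$. Then
\[
c_v=\gamma(f_v)\quad(v\notin X),\qquad c_v=1-\gamma(f_v)\quad(v\in X).
\]
The generator is $\cL H(X)=\sum_vc_v\,(H(X\triangle\{v\})-H(X))$. If $\tau$ is a stopping time no later than absorption, then
\begin{equation}\label{dynkin}
\E H(X_\tau)=H(X_0)+\E\int_0^\tau\cL H(X_t)\,dt.
\end{equation}

To treat the two processes together we use the following weights. The values of $\kappa_{uv}$ are for adjacent $u,v$, and $\kappa_{uv}=0$ otherwise.
\[
\begin{array}{l|ccc}
&\pi_v&a_v&\kappa_{uv}\\\hline
\text{Birth-Death}&\delta/d(v)&D_v&1\\
\text{Death-Birth}&d(v)/\Delta&w_v&w_uw_v
\end{array}
\]
In both cases $\delta/\Delta\le\pi_v\le1$ and $a_v\pi_v=\sum_u\kappa_{uv}\pi_u$. We let $b(X)=\sum_v\pi_vc_v(X)$.

\paragraph{Products} For $y\in[0,1)^n$ let $\hat y_v=y_v/(1-y_v)$ and $F_y(X)=\prod_{v\in X}(1-y_v)$. Then
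\begin{equation}\label{LF}
\frac{\cL F_y(X)}{F_y(X)}=\sum_{u\in X}c_u\hat y_u-\sum_{v\notin X}c_vy_v,
\end{equation}
and
\begin{equation}\label{small}
F_y(X)\le e^{-y(X)},\qquad \hat y_uF_y(X)\le y_ue^{-y(X\sm\{u\})}\quad\text{for }u\in X.
\end{equation}

\section{General Properties}
\subsection{The equations}\label{seceq}
Both \eqref{BD} and \eqref{DB} can be written as
\begin{equation}\label{eq}
a_v\hat x_v=s\sum_u\kappa_{uv}x_u,\qquad v\in[n].
\end{equation}
Since $\kappa$ is symmetric, this says that $x$ is a critical point of
\[
J(y)=\frac s2\sum_{u,v}\kappa_{uv}y_uy_v-\sum_va_v\int_0^{y_v}\frac{z\,dz}{1-z},\qquad y\in[0,1)^n.
\]
The function $J$ is concave in the variables $y_v^2$. Part (b) below is a quantitative form of a standard uniqueness argument for such equations, see Brezis and Oswald \cite{BO}.

\begin{lemma}\label{eqs}
The following hold for both processes.
\begin{enumerate}[(a)]
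\item System \eqref{eq} has a unique solution $x\in(0,1)^n$. If $y\in[0,1)^n$ and $a_v\hat y_v\le s\sum_u\kappa_{uv}y_u$ for all $v$, then $y\le x$. In particular $x\ge2\theta\pi$.
\item $J(x)-J(y)\ge\frac16\sum_va_v|y_v-x_v|^3$ for all $y\in[0,1)^n$.
\item For every $h\in\mathbb R^n$ there is $y\in[0,1)^n$ such that
\[
a_v\hat y_v=\Big(s\sum_u\kappa_{uv}y_u+h_v\Big)_+\ \text{ for all }v,\qquad\text{and}\qquad\sum_va_v|y_v-x_v|^3\le6\sum_v|h_v|\,|y_v-x_v|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $\Gamma(y)_v=s\sum_u\kappa_{uv}y_u/(a_v+s\sum_u\kappa_{uv}y_u)$ from $[0,1]^n$ to $[0,1)^n$ is continuous and increasing. Its iterates from $(1,\dots,1)$ decrease to a fixed point $x$, which dominates every $y$ with $y\le\Gamma(y)$. The vector $y=2\theta\pi=(1-1/s)\pi$ has this property, because $\hat y_v\le sy_v$. So $x\in(0,1)^n$. The proof of (b) applies to any solution in $(0,1)^n$ and shows that it is the unique maximizer of $J$, which gives uniqueness.

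(b) From $2y_uy_v\le y_u^2x_v/x_u+y_v^2x_u/x_v$ and \eqref{eq} we get
\[
\frac s2\sum_{u,v}\kappa_{uv}y_uy_v\le\sum_v\frac{a_vy_v^2}{2(1-x_v)},
\]
with equality at $y=x$. Hence
\begin{align*}
J(x)-J(y)&\ge\sum_va_v\int_{x_v}^{y_v}\frac{z(z-x_v)\,dz}{(1-z)(1-x_v)}\\
&\ge\sum_va_v\int_{x_v}^{y_v}z(z-x_v)\,dz=\frac16\sum_va_v(y_v-x_v)^2(x_v+2y_v),
\end{align*}
and $x_v+2y_v\ge|y_v-x_v|$.

(c) Let $y$ maximize $J(y)+\sum_vh_vy_v$ over $[0,1)^n$. The maximum exists since $J\to-\infty$ as $\max_vy_v\to1$. The partial derivative $s\sum_u\kappa_{uv}y_u+h_v-a_v\hat y_v$ is zero if $y_v>0$ and at most zero if $y_v=0$. This is the first claim. Also $J(x)-J(y)\le\sum_vh_v(y_v-x_v)$, and so the second claim follows from (b).
\end{proof}

\subsection{A potential}
The weights $\pi$ were used as a potential for Birth-Death in \cite{DGMRSS} and for Death-Birth in \cite{DKPT}. The idea of stopping once the potential is large is from \cite{GLR}. For Death-Birth the drift of $\pi(X)$ can vanish, so we add a boundary term.

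\begin{lemma}\label{pot}
For either process there is a function $\Psi$ such that $\pi(X)/2\le\Psi(X)\le\pi(X)$, a change of type at $v$ changes $\Psi$ by at most $2\pi_v$, and $\cL\Psi\ge\theta b$. Moreover $U=e^{-\beta\Psi}$ satisfies
\begin{equation}\label{U}
\cL U\le-4\beta^2bU\qquad\text{and}\qquad1-\phi\le U.
\end{equation}
\end{lemma}
\begin{proof}
For Birth-Death take $\Psi(X)=\pi(X)$. Each edge $uv$ between $X$ and $\bar X$ contributes $(s-1)\delta w_uw_v$ to $\cL\Psi$ and $(s+1)\delta w_uw_v$ to $b$, and $(s-1)/(s+1)\ge\theta$.

For Death-Birth take $\Psi(X)=\pi(X)-\theta e(X,\bar X)/\Delta$. The first two claims hold as $\theta<1/2$. Let
\[
Q=\sum_v\frac{\pi_vf_v(1-f_v)}{1+(s-1)f_v}.
\]
Since $\sum_v\pi_vf_v=\pi(X)$, the drift of $\pi(X)$ is $\sum_v\pi_v(\gamma(f_v)-f_v)=(s-1)Q$. Let $q_v$ be the fraction of the neighbors of $v$ that share its type. A change at $v$ adds $\pi_v(2q_v-1)$ to $e(X,\bar X)/\Delta$, and $\sum_v\pi_vc_vq_v\le sQ$. So $\cL\Psi\ge(s-1)Q-\theta(2sQ-b)=\theta b$.

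In both cases, $e^{-z}\le1-z+z^2$ for $|z|\le1$ gives $\cL U\le(-\beta\theta+4\beta^2)bU=-4\beta^2bU$. Finally $U(\es)=1$, so \eqref{dynkin} at the absorption time gives $1-\phi\le U$.
\end{proof}

The next lemma turns estimates on the generator into estimates on $\phi$.

\begin{lemma}\label{test}
The following hold for both processes. In (a) and (b), $F$ is any function from subsets of $[n]$ to $[0,1]$ with $F(\es)=1$.
\begin{enumerate}[(a)]
\item If $\cL F\le\rho b$ everywhere, then $\phi_v\ge1-F(\{v\})-\eta$ for all $v$.
\item If $\cL F(X)>0$ whenever $X\ne\es$ and $F(X)\ge\eta$, then $\phi_v\le1-F(\{v\})+\eta$ for all $v$.
\item Suppose that $\e\le1$ and that
\begin{equation}\label{hyp}
|\cL F_x(X)|\le4s\e\, b(X)\,\hat x(X)F_x(X)\qquad\text{whenever }\pi(X)\le\frac1{2s\e}.
\end{equation}
Then \eqref{product} holds for every $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Start at $\{v\}$ and let $\tau$ be the first time that the process is absorbed or $\Psi\ge W=\beta^{-1}\log(2/\eta)$. By Lemma \ref{pot} and \eqref{dynkin},
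\[
\E\int_0^\tau b(X_t)\,dt\le\frac{W+2}\theta\le\frac{16}{\theta^2\eta}=\frac{\eta}{2\rho}.
\]
So $\Pr(X_\tau=\es)\le\E F(X_\tau)\le F(\{v\})+\eta/2$. If $X_\tau\ne\es$, then by \eqref{U} the mutants later die out with probability at most $\eta/2$.

(b) Since $\cL F([n])=0$, we have $F([n])<\eta$. Start at $\{v\}$ and let $\tau$ be the first time that $X=\es$ or $F(X)<\eta$. Then $F(\{v\})\le\E F(X_\tau)\le1-\phi_v+\eta$.

(c) By \eqref{small} and $x\ge2\theta\pi$ we have $F_x\le U$ and
\[
\hat x(X)F_x(X)\le x(X)e^{1-x(X)}\le2e^{-x(X)/2}\le2U(X).
\]
Start at any set $X_0$ and let $\tau$ be the first time that $X=\es$ or $\pi(X)>1/(2s\e)$. This is no later than absorption, since $\pi([n])\ge n\delta/\Delta>1/\e$. Let $p=\Pr(X_\tau\ne\es)$. By \eqref{U},
\[
4\beta^2\,\E\int_0^\tau b(X_t)U(X_t)\,dt\le U(X_0)-\E U(X_\tau)\le p.
\]
So \eqref{hyp} gives $|\E F_x(X_\tau)-F_x(X_0)|\le2s\e p/\beta^2$. On the other hand $\E\phi(X_\tau)=\phi(X_0)$.

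The functions $F_x$ and $1-\phi$ agree at $\es$. If $X_\tau\ne\es$, then at $X_\tau$ both lie between $0$ and $U(X_\tau)\le e^{-\beta/(4s\e)}\le4s\e/\beta$. It follows that $|1-\phi(X_0)-F_x(X_0)|\le C\e p$. Finally $\phi(X_0)\ge p(1-e^{-\beta/(4s)})$, because $\e\le1$.
\end{proof}

\subsection{Random graphs}
We use the following version of preferential attachment. Begin with vertices $1,2$ joined by $m$ parallel edges. Each vertex $j=3,\dots,n$ in turn sends $m$ edges to earlier vertices, which are chosen independently with probability proportional to their degrees before $j$ arrived. At the end, parallel edges are merged.

\begin{lemma}\label{random}
\begin{enumerate}[(a)]
\item Suppose that $d_0\to\infty$, that the weights satisfy (Q1), and that $d_0\max_vt_v^2\le n$. Include each edge $uv$ independently with probability $d_0t_ut_v/n$. Then (Q2) holds w.h.p.
\item If $m\to\infty$ and $m=o(n)$, then the preferential attachment graph is w.h.p.\ quasi-random, with $d_0=2m$ and $t_v=\frac12(n/v)^{1/2}$.
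\item The largest components of a quasi-random sequence have $n-o(n)$ vertices and are quasi-random with the same $t_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{A}.
\end{proof}

\section{Birth-Death}
Grouping births by their parent, we can write \eqref{LF} as
\begin{equation}\label{LFBD}
\frac{\cL F_y(X)}{F_y(X)}=\sum_{u\in X}\Big(c_u\hat y_u-sw_u\,y(N(u)\sm X)\Big),\qquad c_u=T_u-w(N(u)\cap X).
\end{equation}
Mutants interfere in two ways. A birth onto a mutant is wasted, and a mutant with mutant neighbors is protected from death. The lower bound has to pay for the first effect and the upper bound for the second.

\subsection{A lower bound on $\phi_v$}
\begin{lemma}\label{BDlow}
Let $K_u=\log(1/(\rho\pi_u))$. If $y\in[0,1)^n$ satisfies $D_u\hat y_u=s\big(y(N(u))-K_u\big)_+$ for all $u$, then $\phi_v\ge y_v-\eta$ for all $v$.
\end{lemma}
\begin{proof}
Consider the term of $u\in X$ in \eqref{LFBD}.

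{\bf Case 1: $y(N(u)\cap X)\le K_u$.} Then
\[
sw_u\,y(N(u)\sm X)\ge sw_u\big(y(N(u))-K_u\big)_+=T_u\hat y_u\ge c_u\hat y_u,
\]
so the term is at most zero.

{\bf Case 2: $y(N(u)\cap X)>K_u$.} By \eqref{small}, the contribution of $u$ to $\cL F_y(X)$ is at most
\[
c_u\hat y_uF_y(X)\le c_ue^{-K_u}=\rho\pi_uc_u.
\]
Summing over $u$ gives $\cL F_y\le\rho b$, and Lemma \ref{test}(a) applies.
\end{proof}

\subsection{An upper bound on $\phi_v$}
\begin{lemma}\label{BDup}
Let $M=\log(1/\eta)$ and $K=(2M+1)^2$. If $y\in[0,1)^n$ satisfies $D_u\hat y_u=s\big(y(N(u))+K\big)$ for all $u$, then $\phi_v\le y_v+\eta$ for all $v$.
\end{lemma}
\begin{proof}
Let $P=\sum_{u\in X}\hat y_u\,w(N(u)\cap X)$, which measures the protection. By \eqref{LFBD},
\begin{equation}\label{up1}
\cL F_y(X)/F_y(X)\ge sKw(X)-P.
\end{equation}
As $\hat y_u$ can be large, we cancel $P$ by a correction for adjacent pairs. Let $\lambda_u=T_u/(1-y_u)$, and for adjacent $u,v$ let
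\[
r_{uv}=\frac{\hat y_uw_v}{\lambda_u+\lambda_v}.
\]
Since $w_u\,y(N(u))\le T_u\hat y_u=\lambda_uy_u$, we have
\begin{equation}\label{rows}
\sum_{v\in N(u)}r_{uv}\le\frac{T_u\hat y_u}{\lambda_u}=y_u,\qquad\sum_{v\in N(u)}(1-y_v)r_{vu}\le\frac{w_u\,y(N(u))}{\lambda_u}\le y_u.
\end{equation}
Let $R=R(X)$ be the sum of $r_{uv}$ over all ordered pairs of adjacent vertices of $X$. For any vertex $v$ let $R_v=\sum_{u\in N(v)\cap X}(r_{uv}+r_{vu})$. This is the amount by which $R$ rises if $v$ joins $X$, or falls if $v$ leaves $X$. Note that
\begin{equation}\label{Rsum}
\sum_{u\in X}R_u=2R,\qquad\sum_{u\in X}\lambda_uR_u=P.
\end{equation}
Put $A=2M+1$ and $F=F_ye^{-AR}$. Using $e^z\ge1+z$,
\begin{equation}\label{up2}
\frac{\cL F}{F}\ge\frac{\cL F_y}{F_y}+A\sum_{u\in X}c_u(1+\hat y_u)R_u-A\sum_{v\notin X}c_v(1-y_v)R_v.
\end{equation}
For $u\in X$ we have
\[
c_u(1+\hat y_u)=\lambda_u-(1+\hat y_u)w(N(u)\cap X)\ge\lambda_u-w(X)-P.
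\]
So by \eqref{Rsum} the first sum in \eqref{up2} is at least $P-2R(w(X)+P)$. For $v\notin X$ we have $c_v\le sw(X)$, so by \eqref{rows} the second sum is at most $2sw(X)y(X)$. With \eqref{up1} this gives
\[
\frac{\cL F}{F}\ge w(X)\big(sK-2AR-2sAy(X)\big)+P\big(A-1-2AR\big).
\]
If $F(X)\ge\eta$, then $AR\le M$ and $y(X)\le M$. The coefficient of $P$ is then non-negative, and the coefficient of $w(X)$ is at least $s(A^2-2M-2AM)=s$. So Lemma \ref{test}(b) applies, with $F(\{v\})=1-y_v$.
\end{proof}

\subsection{Fixation probability -- Proof of Theorem \ref{th1}}
{\bf (a)} Apply Lemma \ref{eqs}(c) with $h_v=-sK_v$ and with $h_v=sK$, and call the resulting vectors $y^-$ and $y^+$. By Lemmas \ref{BDlow} and \ref{BDup} we have $y^-_v-\eta\le\phi_v\le y^+_v+\eta$, and so
\begin{equation}\label{sand}
\big(|\phi_v-x_v|-\eta\big)_+\le\max\big\{|y_v^--x_v|,\,|y_v^+-x_v|\big\}.
\end{equation}
Therefore
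\[
\sum_vD_v\big(|\phi_v-x_v|-\eta\big)_+^3\le6s\sum_v(K_v+K).
\]
By concavity of the logarithm, $\frac1n\sum_vK_v\le\log(\bar d/\delta)+\log(1/\rho)$. This proves the inequality. Under the stated condition on $D_v$, it shows that for each fixed $\eta$ only $o(n)$ vertices have $|\phi_v-x_v|>2\eta$.

{\bf (b)} Take $\eta=1/(2\Delta)$. Then $\eta\le D_v^{-1/2}$, and both choices of $h$ have $\max_v|h_v|\le C\log^2(2\Delta)$. Let $y$ be $y^-$ or $y^+$ and let $Z=\sum_v|y_v-x_v|$. H\"older's inequality and Lemma \ref{eqs}(c) give
\[
Z^3\le\Big(\sum_vD_v^{-1/2}\Big)^2\sum_vD_v|y_v-x_v|^3\le\Big(\sum_vD_v^{-1/2}\Big)^2\,C\log^2(2\Delta)\,Z.
\]
Now solve for $Z$ and use \eqref{sand}.

{\bf (c)} We verify \eqref{hyp}. By \eqref{BD} and \eqref{LFBD},
\[
\frac{|\cL F_x(X)|}{F_x(X)}=\Big|\sum_{v\in X}w_v\sum_{u\in N(v)\cap X}(sx_u-\hat x_u)\Big|\le s\,w(X)\,\hat x(X).
\]
If $\pi(X)\le1/(2s\e)$, then $w(X)=\pi(X)/\delta\le\delta/(2\Delta)$. Since $T_u\ge\delta/\Delta$, every $u\in X$ has $c_u\ge\delta/(2\Delta)$. So $b(X)\ge\pi(X)\delta/(2\Delta)=w(X)/(2\e)$, and \eqref{hyp} follows.

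{\bf (d)} Let $k$ be large, let $\ell=\lceil(4s)^k\rceil$, and let $m$ be sufficiently large in terms of $k$. A \emph{cell} is a $k$-clique together with a leaf attached to one of its vertices, $z$. The other $k-1$ clique vertices are \emph{ordinary}. Take $m$ cells and $\ell$ further vertices, the \emph{hubs}, and join every hub to all $mk$ clique vertices.

Ordinary vertices have degree $d=k-1+\ell$ and make up a $1-O(1/k)$ fraction of the graph. They satisfy
\[
D_v=k-2+\frac d{d+1}+\frac{\ell d}{mk}\in[k-2,k].
\]
Also $\delta=1$ and $\bar d=\Theta(\ell)$, so $D_v=\Theta(\log(\bar d/\delta))$. Let $y_v=1-k/(s(k-2))$ at ordinary vertices and $y_v=0$ elsewhere. Lemma \ref{eqs}(a) gives $x\ge y$.

Now start the process at an ordinary vertex $v$. First consider its cell in isolation, keeping the rates along the edges inside the cell. Suppose that the leaf is a non-mutant and that $j\ge1$ clique vertices are mutants.
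\begin{itemize}
\item If $z$ is a non-mutant, then the number of mutants falls at rate at least $j(k-j)/(d+1)$ and rises at rate at most $sj(k-j)/d$.
\item If $z$ is a mutant, then the number falls at rate at least $1$, because of the leaf. It rises at rate at most $sk^2/d\le1$.
\end{itemize}
So each change is a decrease with probability at least $1/(3s)$, and converts the leaf with probability at most $s/d$. Since $k$ consecutive decreases suffice for extinction, the expected number of changes until extinction or conversion of the leaf is at most $k(3s)^k$. The leaf is therefore converted with probability at most $k(3s)^ks/d\le sk(3/4)^k$.

It remains to account for the hubs. The expected absorption time of the isolated cell does not depend on $m$. The hubs place offspring in the cell at rate at most $s\ell/m$, and the cell creates mutant hubs at rate at most $sk$. While the other cells contain no mutants, a mutant hub reproduces at rate $s$ and is replaced at rate at least $(m-1)k/(d+1)$. So with probability $1-O_k(1/m)$ the cell evolves as in isolation until it is absorbed, and if its mutants die out then no mutant hub ever reproduces. Hence $\phi_v\le sk(3/4)^k+O_k(1/m)=o(1)$. \qed

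\subsection{Random graphs -- Proof of Theorem \ref{th3}}
Write $\av{\cdot}$ for the average over vertices, and $o_P(1)$ for a quantity that tends to $0$ in probability at a uniformly random vertex. For $y\in[0,1]^n$, apply (Q2) to the sets $S'=\{u:y_u>z\}$ and integrate over $z\in[0,1]$. Taking $S$ to be the set where the difference below is positive, and then the set where it is negative, we find that
\begin{equation}\label{mix}
\frac1n\sum_v\Big|\frac{y(N(v))}{d_0}-t_v\av{ty}\Big|=o(1),\qquad\text{uniformly in }y.
\end{equation}
With $y\equiv1$ this gives $\bar d\sim d_0$ and, as $t_\infty>0$, also $d(v)=(1+o_P(1))d_0t_v$.

\paragraph{Temperatures} Fix $L$ and let $y_u=\min\{d_0/d(u),L\}$, so that $T_v\ge y(N(v))/d_0$. By Fatou's lemma $\liminf\av{ty}\ge\E\min\{1,Lt_\infty\}$, and this tends to $1$ as $L\to\infty$. Applying \eqref{mix} to $y/L$, we deduce that $\av{(t-T)_+}\to0$. Since $\av T=1$ and $\av t\to1$, it follows that $\av{|T-t|}\to0$. So
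\begin{equation}\label{Dv}
D_v=(1+o_P(1))\,d_0t_v^2.
\end{equation}
As $d_0\gg\log d_0$, Theorem \ref{th1}(a) shows that $\av{|\phi-x|}\to0$. It remains to find $x$.

\paragraph{A lower bound on $x$} We claim that $A=\av{tx}$ is bounded away from $0$. Let $S$ be the set of $v$ with $1/L\le t_v\le L$ and $D_v\le s^{1/2}d_0t_v^2$, and let $\mu=|S|/n$. By (Q1) and \eqref{Dv} we can fix $L$ so that $\mu\ge s^{-1/4}$ for large $n$. Fix $\zeta>0$ with $1-\zeta L>s^{-1/4}$, and let $y_v=\zeta/t_v$ on $S$ and $y_v=0$ elsewhere. By \eqref{mix},
\[
J(y)\ge\frac{d_0n\zeta^2\mu}{2}\brac{s\mu-\frac{s^{1/2}}{1-\zeta L}}-o(d_0n)=\Omega(d_0n).
\]
On the other hand $J(y)\le J(x)\le\frac s2\sum_vx(N(v))=\frac s2d_0n(A+o(1))$. This proves the claim.

\paragraph{The solution} Let $\xi_v=x(N(v))/d(v)\in[0,1]$. By \eqref{mix} we have $\xi_v=A+o_P(1)$. So \eqref{BD} gives
\begin{equation}\label{xv}
x_v=\frac{s\xi_v}{s\xi_v+T_v}=\frac{sA}{sA+t_v}+o_P(1).
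\end{equation}
Exchanging the order of summation shows that $\av{Tx}=\av\xi$, while \eqref{BD} says that $T_vx_v=s\xi_v(1-x_v)$. Hence $A=sA(1-\av x)+o(1)$. As $A$ is bounded away from $0$, we get $\av x\to1-1/s$. The function $z\mapsto\E[z/(z+t_\infty)]$ is continuous and strictly increasing, so \eqref{xv} forces $sA\to B$. This proves (a).

We have also shown that $\av\phi\to1-1/s$ for each fixed $s>1$. On any graph the Birth-Death fixation probability is a non-decreasing function of $s>0$ \cite{DGRS}. The function $(1-1/s)_+$ is continuous and rises from $0$ to $1$, so $\av\phi$ converges to it uniformly on $(0,\infty)$. The same is true of \eqref{moran}, read as $1/n$ at $s=1$. This proves (b). \qed

\section{Death-Birth}
The plan is the same as before, but mutants now also compete for the same vacancy. The function $\gamma$ is increasing, and
\begin{equation}\label{gam}
sf\big(1-(s-1)f\big)\le\gamma(f)\le sf.
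\end{equation}
Given $y\in[0,1)^n$, let $Y_u=\sum_{v\in N(u)}w_vy_v$, so that $Y_u\le T_u$. Note that
\begin{equation}\label{swap}
\sum_vy_vf_v=\sum_{u\in X}Y_u.
\end{equation}

\subsection{A lower bound on $\phi_v$}
\begin{lemma}\label{DBlow}
Let $K=1+\log(\Delta/(\rho\delta))$ and $k_u=2sK(1+T_u)/\delta_u$. If $y\in[0,1)^n$ satisfies $\hat y_u=s(Y_u-2k_u)_+$ for all $u$, then $\phi_v\ge y_v-\eta$ for all $v$.
\end{lemma}
\begin{proof}
By Lemma \ref{test}(a) it is enough to show that $\cL F_y\le\rho b$.

{\bf Case 1: $y(X)>K$.} By \eqref{LF} and \eqref{small},
\[
\cL F_y(X)\le e^{1-K}\sum_{u\in X}c_u=\frac{\rho\delta}\Delta\sum_{u\in X}c_u\le\rho b(X).
\]

{\bf Case 2: $y(X)\le K$.} To limit competition we count only part of the births from each mutant. Let $\alpha_u=(Y_u-2k_u)/(Y_u-k_u)$ if $Y_u>2k_u$, and $\alpha_u=0$ otherwise. Then
\[
0\le\alpha_u\le1,\qquad\hat y_u=s\alpha_u(Y_u-k_u),\qquad\alpha_uY_u\le2\hat y_u.
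\]
Let $f'_v=w_v\,\alpha(N(v)\cap X)\le f_v$. For any $u$,
\begin{equation}\label{comp}
\sum_{v\in N(u)}y_vf_v'=\sum_{z\in X}\alpha_z\sum_{v\in N(u)\cap N(z)}w_vy_v\le\sum_{z\in X}\min\{2\hat y_z,T_u\}\le(2+T_u)\,y(X).
\end{equation}
In the last step we bounded the minimum by the convex combination $(1-y_z)\cdot2\hat y_z+y_zT_u$. It follows that
\[
\sum_{v\in N(u)}w_vy_v\big(\mathbf 1_{v\in X}+(s-1)f'_v\big)\le\frac{K\big(1+(s-1)(2+T_u)\big)}{\delta_u}\le k_u.
\]
So, by \eqref{gam},
\[
\sum_{v\notin X}c_vy_v\ge\sum_{v\notin X}\gamma(f'_v)y_v\ge s\sum_vy_vf_v'\big(1-\mathbf 1_{v\in X}-(s-1)f'_v\big)\ge s\sum_{u\in X}\alpha_u(Y_u-k_u)=\hat y(X).
\]
As $c_u\le1$, equation \eqref{LF} now gives $\cL F_y(X)\le0$.
\end{proof}

\subsection{An upper bound on $\phi_v$}
\begin{lemma}\label{DBup}
If $y\in[0,1)^n$ satisfies $\hat y_u=sY_u+s/(\eta\delta_u)$ for all $u$, then $\phi_v\le y_v+\eta$ for all $v$.
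\end{lemma}
\begin{proof}
By \eqref{LF}, \eqref{gam} and \eqref{swap},
\[
\frac{\cL F_y(X)}{F_y(X)}\ge\sum_{u\in X}(\hat y_u-sY_u)-s\sum_{u\in X}\hat y_uf_u.
\]
The last sum equals $\sum_{v\in X}\sum_{u\in N(v)\cap X}w_u\hat y_u$, which is at most $\hat y(X)\sum_{v\in X}1/\delta_v$. So
\[
\frac{\cL F_y(X)}{F_y(X)}\ge s\brac{\frac1\eta-\hat y(X)}\sum_{v\in X}\frac1{\delta_v}.
\]
If $F_y(X)\ge\eta$, then $\hat y(X)<\prod_{u\in X}(1+\hat y_u)=1/F_y(X)\le1/\eta$. So Lemma \ref{test}(b) applies.
\end{proof}

\subsection{Fixation probability -- Proof of Theorem \ref{th2}}
{\bf (a)} Apply Lemma \ref{eqs}(c) with $h_v=-2sk_vw_v$ and with $h_v=sw_v/(\eta\delta_v)$. By Lemmas \ref{DBlow} and \ref{DBup}, the resulting vectors satisfy \eqref{sand}. Hence
\[
\sum_vw_v\big(|\phi_v-x_v|-\eta\big)_+^3\le6s\sum_vw_v\brac{2k_v+\frac1{\eta\delta_v}},
\]
which is the required inequality. From $2w_uw_v\le w_u^2+w_v^2$ we get $\sum_vw_vT_v\le\sum_vw_v$, and so
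\[
\sum_v\frac{w_v(1+T_v)}{\delta_v}\le\frac2\delta\sum_vw_v.
\]
This gives the convergence in probability. For the last claim, Cauchy--Schwarz shows that every set $S$ has $|S|^2\le n\bar d\,w(S)$. So if $w(S)=o(w([n]))$ and $\bar d\,w([n])=O(n)$, then $|S|=o(n)$.

{\bf (b)} We verify \eqref{hyp}. Let $f^*=\max_vf_v$, so that $f^*\le|X|/\delta\le\e\pi(X)$. By \eqref{DB} and \eqref{swap} we have $\hat x(X)=s\sum_vx_vf_v$. So \eqref{LF} becomes
\[
\frac{\cL F_x(X)}{F_x(X)}=\Big(s\sum_vx_vf_v-\sum_{v\notin X}x_v\gamma(f_v)\Big)-\sum_{u\in X}\hat x_u\gamma(f_u).
\]
By \eqref{gam}, the bracket lies between $0$ and $sf^*x(X)+(s-1)f^*\hat x(X)$, and the last sum lies between $0$ and $sf^*\hat x(X)$. Thus
\[
|\cL F_x(X)|\le2s\e\,\pi(X)\,\hat x(X)F_x(X).
\]
If $\pi(X)\le1/(2s\e)$, then $c_u\ge1-sf^*\ge1/2$ for $u\in X$. So $\pi(X)\le2b(X)$, and \eqref{hyp} follows.

{\bf (c)} Let $k$ be large and $\ell=\lceil(4s^2)^k\rceil$. Take an $\ell$-clique, the \emph{core}, and join each of its vertices by a single edge to a separate $k$-clique. Then $\delta=k-1$ and $\Delta=\ell$, and a $1-O(1/k)$ fraction of the vertices have degree $\delta$. Let $y_v=1-k/(s(k-2))$ at these vertices and $y_v=0$ elsewhere. Lemma \ref{eqs}(a) gives $x\ge y$.

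Suppose that there are $j\ge1$ mutants, all in the same $k$-clique. Their number falls at rate at least $\max\{1,j(k-j)\}/(sk)$. It rises within the clique at rate at most $sj(k-j)/(k-1)$, and a mutant enters the core at rate at most $s/\ell$. So each change is a decrease with probability at least $1/(3s^2)$, and reaches the core with probability at most $s^2k/\ell$. As in Theorem \ref{th1}(d), every $v$ outside the core has
\[
\phi_v\le k(3s^2)^k\cdot\frac{s^2k}\ell\le s^2k^2(3/4)^k=o(1).
\]
This completes the proof. \qed

\appendix
\section{Proof of Lemma \ref{random}}\label{A}
(a) The mean of $e(S,S')$ differs from $d_0t(S)t(S')/n$ by at most $d_0\sum_vt_v^2/n\le n=o(d_0n)$. It is a sum of independent variables bounded by $2$, with total variance $O(d_0n)$. By Bernstein's inequality it deviates from its mean by more than $d_0^{2/3}n$ with probability $\exp\{-\Omega(d_0^{1/3}n)\}=o(4^{-n})$. There are $4^n$ choices of $S,S'$.

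(b) The weights clearly satisfy (Q1), and $d_0t_it_j/n=m/(2\sqrt{ij})$. For $i<j$ and $j\ge3$, let $Z_{ij}$ be the degree of $i$ just before $j$ arrives. Given the past, the number of edges from $j$ to $i$ is binomial with mean $p_{ij}=Z_{ij}/(2(j-2))$. With $r_j=1+1/(2(j-2))$ we therefore have
\[
\E Z_{i,j+1}=r_j\,\E Z_{ij},\qquad\operatorname{Var}Z_{i,j+1}\le r_j^2\operatorname{Var}Z_{ij}+\E p_{ij},
\]
and $Z_{i,i+1}=m$ for $i\ge2$.

Fix $0<\zeta<1$. Uniformly for $\zeta n\le i<j\le n$, these recurrences give $\E Z_{ij}\sim m\sqrt{j/i}$ and $\operatorname{Var}Z_{ij}=O_\zeta(m)$. Since $m\to\infty$, such pairs satisfy
\[
\E\Big|p_{ij}-\frac m{2\sqrt{ij}}\Big|=o(m/n),\qquad\E p_{ij}^2=O_\zeta(m^2/n^2).
\]
Over these pairs $m/(2\sqrt{ij})$ sums to $((1-\sqrt\zeta)^2+o(1))mn$. Over all pairs, both $p_{ij}$ and $m/(2\sqrt{ij})$ sum to $(1+o(1))mn$. So the remaining pairs contribute $O(\sqrt\zeta\,mn)+o(mn)$ in expectation to each sum. Letting $\zeta\to0$ and using $m=o(n)$, we get
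\[
\E\sum_{i<j}\Big|p_{ij}-\frac m{2\sqrt{ij}}\Big|=o(mn),\qquad\E\sum_{i<j}\min\{p_{ij},p_{ij}^2\}=o(mn).
\]
The second expression bounds the expected number of edges lost in merging. By Markov's inequality, w.h.p.\ both the first sum and the number of lost edges are $o(mn)$.

Now fix $S,S'$. Before merging, and ignoring the first $m$ edges,
\[
e(S,S')-\sum_{i<j}p_{ij}\big(\mathbf 1_{i\in S,\,j\in S'}+\mathbf 1_{j\in S,\,i\in S'}\big)
\]
is a sum of $m(n-2)$ martingale differences, each bounded by $2$. By the Azuma--Hoeffding inequality its absolute value exceeds $m^{2/3}n$ with probability at most $2\exp\{-m^{1/3}n/8\}=o(4^{-n})$. Finally, the diagonal terms of $d_0t(S)t(S')/n$ total $O(m\log n)=o(mn)$. So (Q2) holds w.h.p.

(c) Since $t_\infty>0$, any set of $\Omega(n)$ vertices has weight $\Omega(n)$. By (Q2), any two such sets are joined by an edge. So the largest component $S$ has $n-o(n)$ vertices. Applying (Q2) to $e(S,\bar S)=0$ gives $t(\bar S)=o(n)$. Hence (Q1) and (Q2) pass to $S$. \qed

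\begin{thebibliography}{99}
\bibitem{AN} B. Adlam and M. A. Nowak, Universality of fixation probabilities in randomly structured populations, \emph{Scientific Reports} 4 (2014) 6692.
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, \emph{Science} 286 (1999) 509--512.
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, \emph{Nonlinear Analysis} 10 (1986) 55--64.
\bibitem{CG} F. Chung and R. Graham, Quasi-random graphs with given degree sequences, \emph{Random Structures and Algorithms} 32 (2008) 1--19.
\bibitem{DGMRSS} J. D\'iaz, L. A. Goldberg, G. B. Mertzios, D. Richerby, M. Serna and P. G. Spirakis, Approximating fixation probabilities in the generalized Moran process, \emph{Algorithmica} 69 (2014) 78--91.
\bibitem{DGRS} J. D\'iaz, L. A. Goldberg, D. Richerby and M. Serna, Absorption time of the Moran process, \emph{Random Structures and Algorithms} 49 (2016) 137--159.
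\bibitem{DKPT} L. Durocher, P. Karras, A. Pavlogiannis and J. Tkadlec, Invasion dynamics in the biased voter process, \emph{Proceedings of IJCAI} (2022).
\bibitem{FP} A. Frieze and W. Pegden, The Moran process on a random graph, arXiv:2409.11615.
\bibitem{GLR} L. A. Goldberg, J. Lapinskas and D. Richerby, Phase transitions of the Moran process and algorithmic consequences, \emph{Random Structures and Algorithms} 56 (2020) 597--647.
\bibitem{HK} I. Horv\'ath and D. Keliger, Accuracy criterion for mean field approximations of Markov processes on hypergraphs, arXiv:2201.02041.
\bibitem{HV1} B. Houchmandzadeh and M. Vallade, The fixation probability of a beneficial mutation in a geographically structured population, \emph{New Journal of Physics} 13 (2011) 073020.
\bibitem{HV2} B. Houchmandzadeh and M. Vallade, Exact results for fixation probability of bithermal evolutionary graphs, arXiv:1211.2782.
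\bibitem{LHN} E. Lieberman, C. Hauert and M. A. Nowak, Evolutionary dynamics on graphs, \emph{Nature} 433 (2005) 312--316.
\bibitem{MA} A. McAvoy and B. Allen, Fixation probabilities in evolutionary dynamics under weak selection, \emph{Journal of Mathematical Biology} 82 (2021) 14.
\bibitem{MGP} T. Monk, P. Green and M. Paulin, Martingales and fixation probabilities of evolutionary graphs, \emph{Proceedings of the Royal Society A} 470 (2014) 20130730.
\bibitem{Moran} P. A. P. Moran, Random processes in genetics, \emph{Proceedings of the Cambridge Philosophical Society} 54 (1958) 60--71.
\end{thebibliography}
\end{document}
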